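\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathscr F}
\renewcommand{\L}{\mathscr L}
\newcommand{\del}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Stabilizing strongly invertible Legendrian links]
{A short proof of the stabilization theorem for strongly invertible Legendrian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collari and Lisca that two strongly invertible
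Legendrian links of the same equivariant type have a common $S$-stabilization. The proof
uses no Reidemeister theorem and does not assume the theorem of Fuchs and Tabachnikov. We
remove the vertical tangents from an equivariant isotopy, and then make the whole isotopy
Legendrian by a single construction. In an independent last section we obtain the
equivariant Legendrian Reidemeister moves from one dimension count.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

By a theorem of Fuchs and Tabachnikov~\cite[Theorem~4.4]{FT97}, the difference between two
Legendrian knots of the same smooth type disappears under stabilization. Strongly
invertible links, whose systematic study goes back to Sakuma~\cite{Sa86}, were given a
Legendrian theory by Collari and Lisca~\cite{CL23}; see~\cite{Fr26,To26} for later
developments. The central result of that theory is an equivariant version of the theorem
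of Fuchs and Tabachnikov, and our aim is to prove it directly. We first fix the terminology.

On $\R^3$ consider the contact form $\alpha=dz-y\,dx$ and the involution
$\tau(x,y,z)=(x,-y,-z)$. A smooth link is \emph{strongly invertible} if $\tau$ maps each
component to itself with exactly two fixed points, and \emph{Legendrian} if $\alpha$
vanishes on its tangent lines. For links with both properties, an \emph{equivalence} is a
smooth family of such links. The \emph{front} of a strongly invertible Legendrian link is
its image in the $xz$-plane, and it is symmetric about the $x$-axis. If its only
singularities are ordinary cusps and transverse double points, it is called a
\emph{transvergent front diagram}. The fixed points then appear as cusps on the axis.

\begin{defn}\label{d:S}
An \emph{$S$-move} on a transvergent front diagram takes place in a small round disc,
centered at a cusp on the axis and meeting no other strand. It replaces the cusp by a
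symmetric arc with three cusps along which $z$ is strictly monotone
(Figure~\ref{f:S}). An \emph{iterated $S$-stabilization} of $\L$ is a link obtained from
$\L$ by a finite sequence of equivalences and $S$-moves.
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\foreach \k in {0,3.4,6.8,10.2} {\draw[red,very thin] (\k-.2,0)--(\k+2.2,0);}
\foreach \e in {1,-1}{\begin{scope}[yscale=\e]
\draw (2,1) to[out=180,in=0] (0,0);
\draw[xshift=3.4cm] (2,1) to[out=180,in=0] (0,.55) to[out=0,in=180] (1.4,0);
\draw[xshift=6.8cm] (2,1) to[out=180,in=0] (0,.6) to[out=0,in=180] (1.4,.3)
  to[out=180,in=0] (.4,0);
\draw[xshift=10.2cm] (2,1) to[out=180,in=0] (.9,.7) to[out=0,in=180] (1.5,.45)
  to[out=180,in=0] (0,0);
\end{scope}}
\draw[->,thin] (2.4,0)--(3,0) node[midway,above] {$S$};
\draw[->,thin] (5.8,0)--(6.4,0) node[midway,above] {$S$};
\node at (9.5,0) {$\simeq$};
\end{tikzpicture}
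\caption{Two successive $S$-moves produce a symmetric pair of zig-zags.}
\label{f:S}
\end{figure}

\begin{thm}[{\cite[Theorem~1.4]{CL23}}]\label{t:main}
Suppose that two strongly invertible Legendrian links $\L$ and $\L'$ are joined by a smooth
family of strongly invertible links. Then some iterated $S$-stabilization of $\L$ is
equivalent to some iterated $S$-stabilization of $\L'$.
\end{thm}

\begin{rem}\label{r:reading}
The $S$-move is the $S$-stabilization of~\cite[Definition~4.1]{CL23}. We allow it at cusps
pointing either way, as one must to produce the two kinds of zig-zag used
in~\cite[\S5]{CL23}. In~\cite[Definition~4.2]{CL23} the same name is also given to a
narrower operation, which amounts to an $S$-move at a cusp pointing in a prescribed
direction. With that meaning the statement would be false. Indeed, an $S$-move on an
oriented knot changes the rotation number by $\pm1$ according to the sign of $x''y'$ at the
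fixed point, and it reverses the sign of $y'$ there, which equivalences preserve. If the
sign of $x''$ is prescribed, successive changes at each fixed point cancel, so $\rot$ stays
within $2$ of its initial value. But repeating the move of Figure~\ref{f:S} gives unknots
of a single equivariant type with arbitrarily large $|\rot|$.
\end{rem}

The proof in~\cite{CL23} follows the plan of~\cite{FT97}. It cuts an isotopy into the
equivariant Reidemeister moves of Lobb and Watson~\cite{LW21} (see also~\cite{BDMS26}) and
converts each diagram into a front. Then, for each move and each choice of crossings, it
looks for a sequence of Legendrian moves between stabilized fronts. Our proof never
examines how two strands cross. It has three steps.
\begin{enumerate}
\item During an isotopy the tangent at each fixed point turns about the axis. An $S$-move
adds a half turn in either direction, so this turning can be cancelled.
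\item The remaining vertical tangents lie off the axis, and the Whitney trick trades them
for zig-zags.
\item Half of a link without vertical tangents is the graph of a function in a $1$-jet
space. Replacing the graph by a staircase makes the whole isotopy Legendrian at once.
\end{enumerate}
The only outside results used are the Whitney trick~\cite{Wh37,Tr83} and general position.

Several ingredients have a history. Approximation by zig-zags is
classical~\cite[Theorem~3.3.1]{Ge08}. Its use in families belongs to the $h$-principle
approach of Murphy~\cite{Mu12} and of Casals and del Pino, who prove a parametric,
non-equivariant stabilization theorem for formal Legendrian knots~\cite[Theorem~7]{CP18}.
Ding and Geiges~\cite{DG10} reproved the theorem of Fuchs and Tabachnikov using convex
surfaces, and our Lemma~\ref{l:tube} is an explicit equivariant case of their neighborhood
theorem. That $S$-moves produce pairs of zig-zags is observed in~\cite[\S5]{CL23}. Our
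contribution is the first step, and the way the three steps combine to replace the case
analysis.

The other theorem of~\cite{CL23} is an equivariant form of \'Swi\c{a}tkowski's
theorem~\cite{Sw92}. We do not need it, but we include a proof. The method is general
position, as in~\cite{CL23}; the difference is that the list of moves comes out of a single
count.

\begin{thm}[{\cite[Theorem~1.3]{CL23}}]\label{t:moves}
Two transvergent front diagrams represent equivalent links exactly when they are related by
equivariant planar isotopies, symmetric pairs of Legendrian Reidemeister moves, and the
following moves (drawn in~\cite[Figure~2]{CL23}), with cusps pointing either way:
\begin{itemize}
\item[$XX$:] two crossings on the axis pass through each other;
\item[$CX$:] a cusp on the axis passes through a crossing on the axis;
\item[$CC$:] a cusp and its mirror image pass through each other as they cross the axis;
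\item[$CR$:] a cusp on the axis reverses direction, creating or removing two cusps and
three crossings.
\end{itemize}
\end{thm}

Sections~\ref{s:fixed} and~\ref{s:tubes} contain three lemmas, from which
Theorem~\ref{t:main} is deduced in Section~\ref{s:proof}. Section~\ref{s:moves} proves
Theorem~\ref{t:moves}.

\section{Stabilizations at a fixed point}\label{s:fixed}

Let $M$ be a disjoint union of copies of $\R/2\Z$, one for each component, and let
$I\subset M$ be the union of the copies of $[0,1]$. From now on a \emph{link} is an
embedding $\gamma=(x,y,z)\colon M\to\R^3$ with $\gamma(-s)=\tau\gamma(s)$, and an
\emph{isotopy} is a smooth family of links. Every smooth family of strongly invertible
links has this form: parametrize each component at constant speed, starting from a fixed
point. The fixed points correspond to $\del I$.

At a fixed point $\gamma'=(0,y',z')$. The \emph{turning} of an isotopy at this point is the
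net change in the argument of $y'+iz'$. A Legendrian link has $z'=0$ there. Hence the
turning lies in $\pi\Z$ for an isotopy between Legendrian links, and is zero for an
equivalence.

A short Legendrian arc is a graph over $x$ or over $y$, so it has one of the forms
\begin{equation}\label{e:gen}
y=G'(x),\quad z=G(x)\qquad\text{or}\qquad x=G'(y),\quad z=yG'(y)-G(y).
\end{equation}
Around a fixed point the second form applies, with $G$ odd. A compactly supported,
$C^1$-small change of the \emph{generating function} $G$, made symmetrically with respect
to $\tau$, is realized by an equivalence, because the arc moves little and remains a graph.

\begin{lem}\label{l:fixed}
Let $\L$ be a Legendrian link and let $e\in\del I$.
\begin{itemize}
\item[(a)] $\L$ is equivalent to a link with a transvergent front diagram in which we may
prescribe either the direction in which the cusp at $e$ points (left or right), or the
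direction in which it is traversed (up or down).
\item[(b)] If $\L'$ is obtained from $\L$ by an $S$-move at $e$, there is an isotopy from
$\L$ to $\L'$ whose turning at $e$ is $\pi$ if the cusp of $\L$ points left and $-\pi$ if
it points right. Its turning at the other fixed points is zero.
\end{itemize}
\end{lem}

\begin{proof}
(a) Near a fixed point add $Ky^3\chi(y/\ep)$ to $G$, where $\chi$ is an even cutoff
function equal to $1$ near $0$. For any given $K$ this change is $C^1$-small when $\ep$ is
small, and it adds $6K$ to $d^2x/dy^2$ at the fixed point. So we can make every fixed point
an ordinary cusp, with $x''$ of whichever sign we like. A small generic perturbation of the
generating functions over the interior of $I$ then makes the front a diagram. The cusp at
$e$ points left if $x''(e)>0$. Since $z'=yx'$, it is traversed upwards if $x''(e)y'(e)>0$.
The sign of $y'(e)$ has not changed, so either direction can be prescribed.

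(b) Say $e=0$, and put $\sigma=\sgn(x''(0)y'(0))$ for $\L$. Parametrize $\L$ and $\L'$ by
$\gamma_0$ and $\gamma_1$, which agree outside the interval $[-a,a]$ lying over the disc of
the move. On this interval $\sigma z_1'\ge0$, and $\sigma z_0'>0$ except at $0$. Choose a
small odd function $\mu$ supported in $(-a,a)$ with $\sigma(z_0+\mu)'>0$ on $[-a,a]$.
Interpolate linearly from $\gamma_0$ to $\gamma_0+(0,0,\mu)$, and from there to $\gamma_1$.
At all intermediate times the arc stays over the disc and satisfies $\sigma z'>0$, so this
is an isotopy.

The new cusp on the axis is traversed in the same vertical direction as the old one but
points the other way, so $y'(0)$ has changed sign. Thus $(y'(0),z'(0))$ passes from one
half of the $y$-axis to the other through the half-plane $\sigma z>0$. The turning is
$\sigma\sgn(y'(0))\,\pi=\sgn(x''(0))\,\pi$.
\end{proof}

\section{Tubes and zig-zags}\label{s:tubes}

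Call a link $\gamma$ \emph{regular} if it has no vertical tangent, that is, if its
projection $\bar\gamma=(x,y)$ is an immersion. Legendrian links are regular. A
\emph{normal field} for a regular link is a map $n\colon M\to\R^2$ such that
$\det(\bar\gamma',n)>0$ and $n(-s)$ is the reflection of $n(s)$ in the $x$-axis. Normal
fields form a convex set, which contains $\bar\gamma'$ rotated by $\pi/2$.

\begin{lem}\label{l:tube}
Let $\gamma$ be a regular link with a normal field $n$, and put
$f(q)=\int_0^q\gamma^*\alpha$ for $q\in I$. For small $\delta>0$ there is an embedding $E$
of
\[
N=\{(q,p,w)\in I\times\R^2 : |p|\le\delta,\ |w-f(q)|\le\delta\}
\]
in $\R^3$ with the following properties.
\begin{itemize}
\item[(a)] $E^*\alpha=dw-p\,dq$, \ $E_*\del_w=\del_z$, and $E(q,0,f(q))=\gamma(q)$.
\item[(b)] Let $A\subset N$ consist of one embedded Legendrian arc over each component of
$I$, running from $(0,0,0)$ to $(1,0,f(1))$, with $p=0$ near its ends and $0<q<1$ in its
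interior. Then $E(A)\cup\tau E(A)$ is a strongly invertible Legendrian link.
\item[(c)] $E$ depends smoothly on $(\gamma,n)$, and one $\delta$ serves for a compact
family.
\end{itemize}
\end{lem}

\begin{proof}
Define $\Phi(q,u,v)$, for $q\in M$, as follows. Start at $\gamma(q)$, follow the Legendrian
lift of the segment from $\bar\gamma(q)$ to $\bar\gamma(q)+un(q)$, and then move up by $v$.
The differential of $\Phi$ is invertible along $u=v=0$, so $\Phi$ is an embedding for small
$u$ and $v$. Moreover $\tau\Phi(q,u,v)=\Phi(-q,u,-v)$.

The $u$-curves are Legendrian and $\alpha$ is invariant under vertical translations, so
\[
\Phi^*\alpha=dv+H(q,u)\,dq,\qquad\text{with } H(q,0)=f'(q)\text{ on } I.
\]
Since $d\alpha=dx\wedge dy$, we have $\del_uH(q,0)=-\det(\bar\gamma',n)<0$. Therefore $q$,
$p=H(q,0)-H(q,u)$ and $w=v+f(q)$ are coordinates near $I\times\{(0,0)\}$. Let $E$ be $\Phi$
in these coordinates. Then (a) and (c) hold. In (b), the symmetry of $\Phi$ shows that
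$E(A)$ and $\tau E(A)$ meet only at their ends. Near an end their union is the Legendrian
lift of $\bar\gamma$ through the fixed point, so it is smooth.
\end{proof}

A \emph{zig-zag} is the usual modification of a smooth strand of a front that adds two
cusps and no crossing. There are two kinds, according to whether the cusps are traversed
upwards or downwards. A \emph{pattern} is a front $Z$ in the $(q,w)$-strip $I\times\R$
obtained from $I\times\{0\}$ by adding finitely many zig-zags and deforming through fronts,
all away from the ends.

If $\gamma=\L$ is Legendrian, then $f=0$. Given a pattern $Z$, shrink it in the
$w$-direction until its Legendrian lift $A$, given by $p=dw/dq$, lies in $N$. Set
\[
\L[Z]=E(A)\cup\tau E(A).
\]
By Lemma~\ref{l:tube}, the equivalence class of $\L[Z]$ does not depend on $n$ or on the
amount of shrinking. It is also unchanged if we move $\L$ by an equivalence or deform $Z$.

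\begin{lem}\label{l:zigzag}
For every pattern $Z$, the link $\L[Z]$ is an iterated $S$-stabilization of $\L$.
\end{lem}

\begin{proof}
Over each subinterval of $I$, the map $E$ depends only on $\L$ and $n$ near that
subinterval. So the zig-zags can be added one at a time, and we may assume that there is
only one. By Lemma~\ref{l:fixed}(a), we may also assume that $\L$ has a diagram $\F$ whose
cusp at $s=0$, on the relevant component, is traversed in the same vertical direction as
the zig-zag.

Slide the zig-zag to a short interval next to $s=0$. There $x'\neq0$, so we may take
$n=(0,\pm1)$, and then $E(q,p,w)$ projects to the point $(x(q),z(q)+w)$ of the $xz$-plane.
Hence the front of $\L[Z]$ is $\F$ with a zig-zag and its mirror image added on the two
branches of the cusp. These five consecutive cusps are all traversed in the same direction.
Up to equivariant planar isotopy, this is the result of two $S$-moves on $\F$, as in
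Figure~\ref{f:S} or its left-right mirror image.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:proof}

Let $\gamma_t$, $t\in[0,1]$, be an isotopy from $\L$ to $\L'$. We are free to replace $\L$
and $\L'$ by iterated $S$-stabilizations, and we do so in each of the first two steps.

\medskip
\noindent\textbf{Step 1: we may assume that the tangent at each fixed point is always
parallel to the $y$-axis.}
The turning of $\gamma_t$ at each fixed point is a multiple of $\pi$. By
Lemma~\ref{l:fixed} we can change it by $\pi$ or by $-\pi$, at a fixed point of our choice,
by prolonging the isotopy to an $S$-stabilization of $\L'$. So we may assume that all the
turnings vanish.

Let $\theta_e(t)$ be the turning at $e\in\del I$ during $[0,t]$. The numbers $x_t(e)$ are
distinct, so there is a Lagrange interpolation polynomial $\vartheta_t$ with
$\vartheta_t(x_t(e))=\theta_e(t)$ for all $e$. It depends smoothly on $t$, and
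$\vartheta_0=\vartheta_1=0$. Let $R_t$ be the diffeomorphism of $\R^3$ that rotates each
plane $\{x\}\times\R^2$ about the axis through the angle $-\vartheta_t(x)$. It commutes
with $\tau$, and $R_t\circ\gamma_t$ is the required isotopy.

\medskip
\noindent\textbf{Step 2: we may assume that every $\gamma_t$ is regular.}
Write $[\gamma]$ for the class of a regular link up to isotopy through regular links. To
\emph{add a kink} to $\gamma$, take a short arc in the interior of $\gamma(I)$, and a small
vertical cylinder around it that meets neither the axis nor the rest of the link. Change
the arc inside the cylinder so that its projection to the $xy$-plane acquires one loop, and
make the symmetric change in the image of the cylinder under $\tau$. On each component
there are four kinds of kink, given by the side of the loop and the sign of its crossing.

Inside the tube of Lemma~\ref{l:tube}, a kink can be shrunk, slid along the interior of
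$I$, and carried along a regular isotopy. So each kind defines an operation on the classes
$[\gamma]$, and these operations commute. The Whitney trick~\cite{Wh37,Tr83} says that two
adjacent kinks on opposite sides and with opposite signs cancel by a local regular isotopy.
The operations therefore generate an abelian group $\Gamma$, and the negative kinks alone
generate $\Gamma$ as a group.

By Step~1, the map $(s,t)\mapsto\bar\gamma_t'(s)\in\R^2$ has no zero on the boundary of
$I\times[0,1]$. Perturb the isotopy in the interior of $I\times[0,1]$, and symmetrically on
the other half of $M$. By Thom's transversality theorem~\cite[Chapter~II, \S4]{GG73}, we
may assume that the zeros are nondegenerate, that they occur at finitely many distinct
times, and that $\bar\gamma_t''$ and $\bar\gamma_t'''$ are independent at each of them.
Such a zero is the birth or death of a loop, modelled on $(s^2,s^3-ts)$, and it changes
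$[\gamma_t]$ by adding or removing a kink. Hence $[\L']=g[\L]$ for some $g\in\Gamma$.
Writing $g=g_1^{-1}g_0$, where $g_0$ and $g_1$ are products of negative kinks, we get
\[
g_0[\L]=g_1[\L'].
\]

The lift of a zig-zag projects to a single loop in the $(q,p)$-plane, and the two kinds of
zig-zag give loops on the two sides. Since $E_*\del_w=\del_z$, adding a small zig-zag to a
Legendrian link adds a kink. This kink is negative, because $dz=y\,dx$ forces $z$ to fall
around a counterclockwise loop and to rise around a clockwise one. So $g_0[\L]$ and
$g_1[\L']$ are represented by $\L[Z]$ and $\L'[Z']$ for suitable patterns $Z$ and $Z'$. By
Lemma~\ref{l:zigzag} these are iterated $S$-stabilizations of $\L$ and $\L'$.

\medskip
\noindent\textbf{Step 3: the staircase.}
Apply Lemma~\ref{l:tube} to the regular isotopy $\gamma_t$, obtaining $f_t$, $N_t$, $E_t$
and $\delta$. Choose $k$ so large that every $f_t$ varies by less than $\delta/2$ on each
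interval $I_j=[\frac{j-1}k,\frac jk]$ of each component of $I$.

Fix a front $\Sigma$ in the rectangle $[0,\frac1{2k}]\times[0,1]$ that joins the lower left
corner to the upper right corner. We ask that it be horizontal near its ends, climb
strictly in between, avoid the vertical sides except at its ends, and have all its slopes
in $[-1,1]$. To obtain such a front, run back and forth across the rectangle sufficiently
many times, gaining a little height on each pass and turning at cusps. Shortening the
backward passes deforms $\Sigma$ into a graph with zig-zags added.

Define a front $Z_t$ over $I$ as follows (Figure~\ref{f:stairs}). Put
$a=f_t(\frac{j-1}k)$ and $b=f_t(\frac jk)$. Over the first half of $I_j$, go up from height
$a$ to height $a+\delta/2$ along a copy of $\Sigma$ scaled vertically by $\delta/2$. Over
the second half, go down to height $b$ along a copy scaled vertically by
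\[
b-a-\delta/2\in(-\delta,0).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,xscale=1.8,yscale=1.5]
\draw[dashed,thin] (0,0) to[out=12,in=180] (4,.4);
\draw (0,0)--(.2,0) to[out=0,in=180] (1.7,.25) to[out=180,in=0] (.3,.5)
 to[out=0,in=180] (1.7,.75) to[out=180,in=0] (.3,1) to[out=0,in=180] (1.8,1.25)
 --(2.2,1.25) to[out=0,in=180] (3.7,1.08) to[out=180,in=0] (2.3,.91)
 to[out=0,in=180] (3.7,.74) to[out=180,in=0] (2.3,.57) to[out=0,in=180] (3.8,.4)--(4,.4);
\node[left] at (0,0) {$a$};
\node[right] at (4,.4) {$b$};
\node[above] at (2,1.25) {$a+\delta/2$};
\end{tikzpicture}
\caption{The front $Z_t$ over $I_j$. The dashed curve is the graph of $f_t$.}
\label{f:stairs}
\end{figure}

The pieces fit together smoothly and have no double points. They vary smoothly with $t$ and
never degenerate, since the scaling factors are never zero. All slopes lie in
$[-\delta,\delta]$. Over $I_j$ both the height of $Z_t$ and $f_t$ are within $\delta/2$ of
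$a$. So the Legendrian lift $A_t$ of $Z_t$ lies in $N_t$ and satisfies the conditions of
Lemma~\ref{l:tube}(b). Consequently
\[
E_t(A_t)\cup\tau E_t(A_t),\qquad t\in[0,1],
\]
is an equivalence of strongly invertible Legendrian links. Since $f_0=f_1=0$, the fronts
$Z_0$ and $Z_1$ are patterns, and this equivalence joins $\L[Z_0]$ to $\L'[Z_1]$. By
Lemma~\ref{l:zigzag}, these are iterated $S$-stabilizations of $\L$ and $\L'$. \qed

\begin{rem}
Parametrizations were carried along throughout, so Theorem~\ref{t:main} also holds for
oriented links and for links with ordered components.
\end{rem}

\section{The equivariant Legendrian Reidemeister moves}\label{s:moves}

Let $P=(X,Y)$ be a point of a front, where $Y$ denotes its height. The \emph{multiplicity}
$m$ of a branch through $P$ is the order of vanishing of $x-X$ along it. The \emph{weight}
$W$ of $P$ is the sum of the multiplicities of these branches. Different branches through
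$P$ have different slopes, because the link is embedded. So a front is a diagram exactly
when all its weights are at most $2$.

\begin{proof}[Proof of Theorem~\ref{t:moves}]
Each move is realized by a symmetric family of fronts in which branches that meet have
different slopes, so it lifts to an equivalence. For $CR$, use $G=\pm y^5+ty^3$.

Conversely, consider an equivalence between two links whose fronts are diagrams. We count
the conditions for a point to have a given weight. A branch of the first form
in~\eqref{e:gen} has $m=1$, and it passes through $P$ if $G(X)=Y$. A branch of the second
form passes through $P$ with multiplicity $m$ if $G(y)-Xy+Y$ has a zero of order $m+1$;
this gives $m+1$ equations in one extra unknown $y$. In both cases the branch imposes $m$
conditions. At a fixed point $y=Y=0$ and $G$ is odd, so $m$ is even and there are $m/2$
conditions.

If $P$ is off the axis, no two of its branches are exchanged by $\tau$, and we get $W$
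conditions on the three variables $(X,Y,t)$. If $P$ is on the axis, its branches other than
a fixed point come in mirror pairs, and we get $W/2$ conditions on the two variables
$(X,t)$. The jets of the generating functions at distinct points of $I$ can be varied
independently, subject only to oddness at $\del I$. By multijet
transversality~\cite[Chapter~II, \S4]{GG73}, after a small perturbation of the equivalence
relative to its ends, all these systems are cut out transversally. Then $W\le3$ off the
axis, while on the axis $W$ is even and at most $4$. The points with $W>2$ are therefore
the following, where parentheses enclose mirror pairs.
\[
\begin{array}{l|l||l|l}
\text{off the axis} & \text{move} & \text{on the axis} & \text{move}\\ \hline
1+1+1 & \text{triple point} & (1+1)+(1+1) & XX\\
2+1 & \text{cusp through a strand} & 2+(1+1) & CX\\
3 & \text{swallowtail} & (2+2) & CC\\
 & & 4 & CR
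\end{array}
\]
The moves off the axis are the three Legendrian Reidemeister moves, and they occur in
symmetric pairs.

It remains to justify the entries. When several branches meet, transversality says that the
crossing or cusp concerned passes the remaining strand, the other crossing, or the axis at
nonzero speed. As the slopes are distinct, this is the listed move. When $m=3$, it says
that two simple zeros of $dx/dy=G''$ are born or die, which is the swallowtail move. When
$m=4$ at a fixed point, write $G''(y)=y\,h(y^2,t)$. Both partial derivatives of $h$ are
nonzero, so exactly one cusp enters or leaves the half $y>0$ of the branch. While this cusp
is present, the half consists of two graphs of positive slope. The first leads from the
fixed point away from the axis. The second turns back with larger slope, so it crosses the
axis once and the mirror image of the first graph once. This is $CR$.

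In each case the pair $(P,t)$ is isolated among those with $W>2$. The set of such pairs is
compact, since the weight is upper semicontinuous, so it is finite. Away from it the cusps
and crossings move smoothly without meeting, and the front changes by an equivariant planar
isotopy.
\end{proof}

\end{document}
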